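\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Normal bundles via first-order deformations]{Normal bundles of rational curves in Grassmannians via first-order deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskun, Larson, and Vogt showed, by degeneration and induction, that the degrees of the summands of the normal bundle of a general rational curve in a Grassmannian differ by at most \(2\). We give a short proof, valid in every characteristic, based on one first-order computation. The same computation shows that, on any smooth projective variety, this property passes from the restricted tangent bundle of a general unramified rational curve to its normal bundle.
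\end{abstract}

\maketitle

\section{Introduction}

Two vector bundles govern how a rational curve \(C\) moves in a smooth projective variety \(X\): the restricted tangent bundle \(T_X|_C\) and the normal bundle \(N_{C/X}\). The first is usually the easier to compute, because it is pulled back from \(X\). In this paper, we bound the splitting type of the second in terms of the first when \(C\) is general, and apply the result to Grassmannians. The ground field \(k\) is algebraically closed, with no restriction on its characteristic.

Every vector bundle on \(\pp^1\) is a direct sum of line bundles, which we call its \defi{summands}. Following \cite{clv}, we call the bundle \defi{\(j\)-balanced} if the degrees of any two summands differ by at most \(j\), and \defi{balanced} if it is \(1\)-balanced.

Fix positive integers \(a, b, d\) and a vector space \(V\) of dimension \(a+b\), and write \(\Gr(a,a+b)\) for the Grassmannian of \(a\)-planes in \(V\). The maps \(\pp^1 \to \Gr(a,a+b)\) of degree \(d\) form an irreducible variety \cite[Theorem 2.1]{stromme}. A \defi{general rational curve of degree \(d\)} is the image of a general such map.

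Outside characteristic \(2\), a general nondegenerate rational curve in projective space has balanced normal bundle \cite{sacchiero, lv}. For many other Grassmannians, Ran found infinitely many degrees in which the same is true \cite{ran}. Coskun, Larson, and Vogt described three families of cases in which balancedness fails, and conjectured that there are no others \cite{clv}. Cao has recently treated this conjecture for \(\Gr(2,5)\), and for \(\Gr(2,4)\) and \(\Gr(2,6)\) in characteristic \(0\) \cite{cao}. Our goal is a new proof of the main theorem of \cite{clv}, which covers all \(a\), \(b\), and \(d\).

\begin{thm}[Coskun--Larson--Vogt]\label{thm-main}
A general rational curve of degree \(d\) in \(\Gr(a,a+b)\) has \(2\)-balanced normal bundle.
\end{thm}

The proof in \cite{clv}, which is the only earlier one that we know, breaks lines off the curve and projects to smaller Grassmannians. It is an induction on a stronger statement about modified normal bundles, divided into three numerical ranges. Its base case is projective space, where it uses \cite{sacchiero, lv} and a separate argument in characteristic \(2\). None of these steps is needed here.

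\subsection{From the tangent bundle to the normal bundle}
Along a general rational curve, the tangent bundle of the Grassmannian is a tensor product of two balanced bundles, and so is \(2\)-balanced (see \cite{mandal}, \cite[\S 1.3]{clv}, or Lemma~\ref{lem:grass} below). In \cite{clv}, this splitting serves as an obstruction to balancedness of the normal bundle. We show that it also implies Theorem~\ref{thm-main}.

\begin{thm}\label{thm-transfer}
Let \(X\) be a smooth projective variety, and let \(f\) be a general point of an irreducible component of \(\Mor(\pp^1,X)\). If \(f\) is unramified and \(f^*T_X\) is \(2\)-balanced, then the normal bundle \(N_f\) is \(2\)-balanced.
\end{thm}

One cannot replace ``\(2\)-balanced'' by ``balanced'' in this statement. A smooth conic in \(\pp^3\) has restricted tangent bundle \(\O_{\pp^1}(3)^{2} \oplus \O_{\pp^1}(2)\), but normal bundle \(\O_{\pp^1}(4) \oplus \O_{\pp^1}(2)\).

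\subsection*{Strategy}
Since \(f\) is general, the projection of \(N_f\) onto its smallest summand extends to all nearby curves. We differentiate this extension along the fibers of the evaluation map to \(X\). The derivatives are twisted sections of \(f^*\Omega_X\), and there are enough of them to bound the largest summand of \(N_f\). The idea of differentiating along these fibers is borrowed from the proof of the Grauert--M\"ulich theorem \cite[Chapter II, \S 2]{oss}. There it is applied to the Harder--Narasimhan filtration of a pulled-back bundle, whereas we apply it to the conormal subbundle \(N_f^\vee \subset f^*\Omega_X\).

In \S\ref{sec-prelim}, we fix notation and check that Grassmannians satisfy the hypotheses of Theorem~\ref{thm-transfer}. In \S\ref{sec-diff}, we compute the derivative. In \S\ref{sec-proof}, we deduce both theorems.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notational conventions}
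We fix an affine coordinate \(t\) on \(\pp^1\) and identify \(\O(m)\) with \(\O(m \cdot \infty)\). A global section of a twist \(E(m)\) is thus a section of \(E\) over \(\pp^1 \smallsetminus \{\infty\}\) with a pole of order at most \(m\) at \(\infty\). On a product \(\pp^1 \times M\), twists are pulled back from \(\pp^1\). We write \(\langle -,- \rangle\) for the pairing between covectors and vectors.

The normal bundle of an unramified map \(f \colon \pp^1 \to X\) is defined by the exact sequence
\begin{equation}\label{seq-normal}
0 \to T_{\pp^1} \xrightarrow{df} f^*T_X \to N_f \to 0.
\end{equation}
If \(f\) is an embedding with image \(C\), then \(N_f = N_{C/X}\). Set \(f' = df(\partial_t)\). The vector field \(\partial_t\) has divisor \(2 \cdot \infty\), so the dual of \eqref{seq-normal} is
\begin{equation}\label{seq-conormal}
0 \to N_f^\vee \to f^*\Omega_X \xrightarrow{\langle -, f' \rangle} \O(-2) \to 0.
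\end{equation}

\subsection{Families of maps and of bundles}\label{ss:families}
We use two standard results.

The first is the deformation theory of maps to a smooth projective variety \(X\) \cite[Theorem II.1.7]{kollar}. Differentiating the evaluation map identifies the tangent space to \(\Mor(\pp^1,X)\) at \(f\) with \(H^0(f^*T_X)\). If \(H^1(f^*T_X) = 0\), then \(\Mor(\pp^1,X)\) is smooth at \(f\).

The second is the semicontinuity theorem together with Grauert's theorem \cite[III.12.8 and III.12.9]{hartshorne}. Let \(\mathcal{E}\) be a vector bundle on \(\pp^1 \times M\), where \(M\) is an integral variety, and write \(\mathcal{E}_s\) for its restriction to the fiber over \(s \in M\). The splitting type of \(\mathcal{E}_s\) is constant on a dense open subset of \(M\), and the locus where \(\mathcal{E}_s\) is balanced is open. If \(M\) is affine and \(h^0(\mathcal{E}_s)\) is constant, then every global section of \(\mathcal{E}_s\) extends to a global section of \(\mathcal{E}\).

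\subsection{The restricted tangent bundle of the Grassmannian}
Write \(\Gr = \Gr(a,a+b)\), and let \(S \subset V \otimes \O_{\Gr}\) and \(Q = (V \otimes \O_{\Gr})/S\) be the tautological bundles, so that \(T_{\Gr} \simeq S^\vee \otimes Q\). The following lemma is well known, and we include a proof that works in all characteristics (compare \cite[\S 3]{mandal}).

\begin{lem}\label{lem:grass}
Suppose \(ab \geq 3\). A general map \(f \colon \pp^1 \to \Gr\) of degree \(d\) is an embedding, and \(f^*T_{\Gr}\) is \(2\)-balanced.
\end{lem}

\begin{proof}
A tensor product of two balanced bundles is \(2\)-balanced. It therefore suffices to show that \(f\) is an embedding, that \(f^*S\) is balanced, and that \(f^*Q\) is balanced. These are open conditions on an irreducible variety, so we need only one example of each.

In its Pl\"ucker embedding, \(\Gr\) either contains a linear \(\pp^3\) or is the quadric \(\Gr(2,4)\). In both cases it contains a smooth quadric surface. A smooth curve of type \((1,d-1)\) on this surface is an embedded rational curve of degree \(d\).

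Next, write \(d = d_1 + \cdots + d_a\), where the \(d_i\) are nonnegative and differ by at most \(1\). Let \(e_1, \dots, e_{a+1} \in V\) be independent, and let \(x,y\) be homogeneous coordinates on \(\pp^1\). The vectors
\[x^{d_i} e_i + y^{d_i} e_{i+1} \qquad (1 \leq i \leq a)\]
are independent at every point of \(\pp^1\), since their matrix has \(x^d\) and \(y^d\) among its maximal minors. They define a map of degree \(d\) with \(f^*S \simeq \bigoplus \O(-d_i)\), which is balanced. The same construction in \(\Gr(b,V^\vee) \simeq \Gr\), whose tautological subbundle is \(Q^\vee\), gives a map with \(f^*Q\) balanced.
\end{proof}

\section{Differentiating conormal vectors}\label{sec-diff}

In this section, \(X\) is a smooth projective variety and \(M \subset \Mor(\pp^1,X)\) is a smooth irreducible affine open subscheme. We assume that the maps in \(M\) are unramified, and that their normal bundles all have the same splitting type. Let
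\[F \colon \pp^1 \times M \to X\]
be the evaluation map. We fix \(f \in M\) and identify \(\pp^1\) with \(\pp^1 \times \{f\}\).

\subsection{A derivation along the fibers of the evaluation map}
A section \(w \in H^0(f^*T_X)\) is a tangent vector to \(M\) at \(f\). Given a rational function \(g\) on \(\pp^1 \times M\) that is defined at the generic point of \(\pp^1 \times \{f\}\), let \(\partial_w g \in k(t)\) be its derivative in the direction \(w\). In other words, the pullback of \(g\) to \(\pp^1 \times \Spec k[\epsilon]/(\epsilon^2)\) along \(w\) is \(g|_{\pp^1} + \epsilon\, \partial_w g\). The operator \(\partial_w\) satisfies the Leibniz rule, kills functions of \(t\) alone, and commutes with \(\partial_t\). If \(h\) is a regular function on an open subset of \(X\) meeting \(f(\pp^1)\), then
\[\partial_w (h \circ F) = \langle dh, w \rangle.\]

Now let \(v \in H^0(f^*T_X(-1))\). Since \(v\) vanishes at \(\infty\), both \(v\) and \(tv\) are global sections of \(f^*T_X\). We may therefore form the derivation
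\[\delta = t\, \partial_v - \partial_{tv}.\]

\begin{lem}\label{lem:delta}
For every \(h\) as above and every integer \(m\):
\begin{enumerate}
\item\label{kills} \(\delta(h \circ F) = 0\).
\item\label{velocity} \(\delta\big(\partial_t(h \circ F)\big) = -\langle dh, v \rangle\).
\item\label{poles} \(\delta\) takes local sections of \(\O(m)\) on \(\pp^1 \times M\) to local sections of \(\O(m+1)\) on \(\pp^1\).
\end{enumerate}
\end{lem}

\begin{proof}
Put \(u = \langle dh, v \rangle\), so that \(\partial_v(h \circ F) = u\) and \(\partial_{tv}(h \circ F) = tu\). Then
\[\delta(h \circ F) = tu - tu = 0 \quad \text{and} \quad \delta\big(\partial_t(h \circ F)\big) = t\,\partial_t u - \partial_t(tu) = -u.\]
The operators \(\partial_v\) and \(\partial_{tv}\) take regular functions to regular functions and commute with multiplication by \(t^m\), so they preserve \(\O(m)\). Part~\eqref{poles} follows because \(t\) is a section of \(\O(1)\).
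\end{proof}

\subsection{The derivative of a conormal vector}
By Lemma~\ref{lem:delta}\eqref{kills}, the derivation \(\delta\) kills the transition functions of any bundle pulled back from \(X\). We can therefore apply it to sections of such a bundle without choosing a connection.

\begin{prop}\label{prop:key}
For every \(\phi \in H^0(N_f^\vee(m))\) and every \(v \in H^0(f^*T_X(-1))\), there is a section \(\psi \in H^0(f^*\Omega_X(m+1))\) such that
\[\langle \psi, f' \rangle = \langle \phi, v \rangle.\]
\end{prop}

\begin{proof}
Set \(F' = dF(\partial_t)\). By \eqref{seq-conormal}, the map \(\langle -, F' \rangle \colon F^*\Omega_X \to \O(-2)\) is surjective, and its kernel is a vector bundle whose restriction to each fiber over \(M\) is the conormal bundle of the corresponding map. These restrictions have constant splitting type. By Grauert's theorem, \(\phi\) therefore extends to a section
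\[\Phi \in H^0(F^*\Omega_X(m)) \quad \text{with} \quad \langle \Phi, F' \rangle = 0.\]

Let \(U \subset X\) be an open set meeting \(f(\pp^1)\), with functions \(x_1, \dots, x_n\) whose differentials form a basis of \(\Omega_U\). Write \(\Phi = \sum_i \Phi_i \, dx_i\) on \(F^{-1}(U)\), and define
\[\psi = \sum_i \delta(\Phi_i)\, dx_i \quad \text{on } f^{-1}(U).\]
By Lemma~\ref{lem:delta}\eqref{poles}, this is a local section of \(f^*\Omega_X(m+1)\). If \(y_1, \dots, y_n\) is another choice of coordinates and \(dx_i = \sum_j J_{ij}\, dy_j\), then the coefficient of \(dy_j\) in \(\Phi\) is \(\sum_i \Phi_i \cdot (J_{ij} \circ F)\). By Lemma~\ref{lem:delta}\eqref{kills}, applying \(\delta\) to it gives \(\sum_i \delta(\Phi_i) \cdot (J_{ij} \circ f)\), which is the coefficient of \(dy_j\) in \(\psi\). Hence the local sections glue to a global section \(\psi\).

Finally, apply \(\delta\) to the identity \(0 = \langle \Phi, F' \rangle = \sum_i \Phi_i \cdot \partial_t(x_i \circ F)\). The Leibniz rule and Lemma~\ref{lem:delta}\eqref{velocity} give
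\[0 = \sum_i \delta(\Phi_i) \cdot \partial_t(x_i \circ f) - \sum_i \Phi_i|_{\pp^1} \cdot \langle dx_i, v \rangle = \langle \psi, f' \rangle - \langle \phi, v \rangle. \qedhere\]
\end{proof}

\begin{rem}
As an illustration, take the conic \(f(t) = (t,t^2,0)\) in affine coordinates \(x,y,z\) on \(\pp^3\), with \(m = 2\) and \(\phi = dz\) and \(v = \partial_z\). Deforming in the directions \(v\) and \(tv\) gives the conics \((t, t^2, s_0 + s_1 t)\), along which \(\phi\) extends to \(\Phi = dz - s_1\, dx\). Here \(\delta = t\,\partial_{s_0} - \partial_{s_1}\), so \(\psi = dx\), and indeed \(\langle dx, f' \rangle = 1 = \langle dz, \partial_z \rangle\).
\end{rem}

\section{The proof of the main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-transfer}]
We may assume \(\dim X \geq 2\). The bundle \(f^*T_X\) is \(2\)-balanced and contains \(T_{\pp^1} \simeq \O(2)\), so its summands have nonnegative degree. Thus \(H^1(f^*T_X) = 0\), and \(\Mor(\pp^1,X)\) is smooth at \(f\). Since \(f\) is general, it has a neighborhood \(M\) as in \S\ref{sec-diff}.

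Let \(\O(m)\) be a summand of \(N_f\) of smallest degree, and let \(\phi \colon N_f \to \O(m)\) be the projection onto it. The map \(v \mapsto \langle \phi, v \rangle\) is the composition
\[H^0(f^*T_X(-1)) \to H^0(N_f(-1)) \to H^0(\O(m-1)).\]
The first arrow is surjective by \eqref{seq-normal}, since \(H^1(T_{\pp^1}(-1)) = 0\). The second is surjective because \(\phi\) is split. So every section of \(\O(m-1)\) has the form \(\langle \phi, v \rangle\).

Now twist \eqref{seq-conormal} by \(\O(m+1)\) and take cohomology:
\[H^0(f^*\Omega_X(m+1)) \xrightarrow{\langle -, f' \rangle} H^0(\O(m-1)) \to H^1(N_f^\vee(m+1)) \to H^1(f^*\Omega_X(m+1)).\]
By the previous paragraph and Proposition~\ref{prop:key}, the first map is surjective. Moreover, the last group vanishes. Indeed, \(f^*T_X\) surjects onto \(\O(m)\), so it has a summand of degree at most \(m\). Being \(2\)-balanced, it has no summand of degree greater than \(m+2\), and so all summands of \(f^*\Omega_X(m+1)\) have degree at least \(-1\).

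We conclude that \(H^1(N_f^\vee(m+1)) = 0\), which says that every summand of \(N_f\) has degree at most \(m+2\). By the choice of \(m\), the bundle \(N_f\) is \(2\)-balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If \(ab \leq 2\), then the normal bundle has rank at most \(1\), and there is nothing to prove. If \(ab \geq 3\), combine Lemma~\ref{lem:grass} with Theorem~\ref{thm-transfer}.
\end{proof}

\end{document}
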